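\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\pD}{{}^{p}D}
\newcommand{\tG}{\widetilde{\Gamma}}
\DeclareMathOperator{\Hol}{Hol}
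\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}

\title[Milnor fibers and spaces of holomorphic maps]{Milnor fibers of resultants and discriminants, and homotopy groups of spaces of holomorphic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the monodromy acts trivially on the integral homology of the Milnor fibers of resultants and discriminants in a linear range, and we identify this homology. We deduce that Segal's homology equivalence between holomorphic and continuous maps from a Riemann surface to the sphere is a homotopy equivalence in the same range, which he left open in positive genus. We also prove a homotopy equivalence in a linear range for maps from an $n$-dimensional projective manifold to $\bP^n$.
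\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Hol_k(X,\bP^1)$ denote the space of holomorphic maps of degree $k$ from a compact Riemann surface $X$ of genus $g$ to the Riemann sphere, and let $\Map_k(X,\bP^1)$ denote the corresponding space of continuous maps. A map is \emph{$c$-connected} if it is bijective on $\pi_i$ for $i<c$ and surjective on $\pi_c$. It is \emph{homologically $c$-connected} if the same holds for integral homology.

In \cite[Propositions 1.1 and 1.3]{Seg}, Segal showed that the inclusion of $\Hol_k(X,\bP^1)$ in $\Map_k(X,\bP^1)$ is homologically $(k-2g)$-connected. Neither space is simply connected, so this does not determine the homotopy groups. For $g=0$, Segal went on to control the action of the fundamental group and proved that the inclusion is $k$-connected. For $g>0$ he left the homotopy statement open. Kallel \cite{Kal} computed the fundamental groups, but to our knowledge the problem has remained open for the higher homotopy groups. We solve it, with Segal's range.

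\begin{atheorem}\label{thmA}
For every compact Riemann surface $X$ of genus $g$, the inclusion $\Hol_k(X,\bP^1)\to\Map_k(X,\bP^1)$ is $(k-2g)$-connected.
\end{atheorem}

In particular, for $2\le i<k-2g$ we obtain (see Remark \ref{groups})
\[
\pi_i\Hol_k(X,\bP^1)\cong \pi_i(S^3)\oplus\pi_{i+1}(S^3)^{2g}\oplus\pi_{i+2}(S^3).
\]

The same difficulty appears whenever the source and target have equal dimension. Mostovoy \cite{Mos1,Mos2} extended Segal's theorem to maps $\bP^m\to\bP^n$. He obtained a statement about homotopy groups for $m<n$, and only about homology for $m=n$. Aumonier \cite{Au2} proved a homological theorem for arbitrary smooth projective sources.

To state our result in higher dimensions, let $X$ be a connected complex projective manifold of dimension $n\geq 1$. A line bundle $L$ on $X$ is \emph{$d$-jet ample} if
\[
H^0(X,L)\to\bigoplus_i L_{p_i}/\fm_{p_i}^{m_i}L_{p_i}
\]
is onto for all distinct points $p_i$ and all $m_i\geq 1$ with $\sum m_i\le d+1$. The $d$th power of a very ample line bundle is an example. Throughout the paper, $d \geq 0$ and
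\[
\kappa=\left\lfloor \frac{d+1}{3n+2}\right\rfloor .
\]
A subscript $\alpha\in H^2(X,\Z)$ indicates the maps which pull the hyperplane class back to $\alpha$.

\begin{atheorem}\label{thmB}
Let $\alpha$ be the first Chern class of a holomorphic line bundle. Suppose that every holomorphic line bundle of class $\alpha$ is $d$-jet ample and has no higher cohomology. Then $\Hol_\alpha(X,\bP^n)\to\Map_\alpha(X,\bP^n)$ is $\kappa$-connected.
\end{atheorem}

For instance, this applies to the endomorphisms of $\bP^n$ given by forms of degree $d$.

Both theorems come from a result about Milnor fibers. Fix a $d$-jet ample line bundle $L$. We consider two choices of a vector space $V$, a vector bundle $E$ of rank $n+1$, and a linear map $\sigma\colon V\to H^0(X,E)$.
\begin{itemize}
\item In the \emph{resultant case}, $V=H^0(X,L)^{n+1}$, $E=L^{\oplus(n+1)}$, and $\sigma$ is the identity.
\item In the \emph{discriminant case}, $V=H^0(X,L)$, $E=J^1L$, and $\sigma(v)$ is the first jet of $v$.
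\end{itemize}
The set of $v$ for which $\sigma(v)$ has a zero is a hypersurface $\Delta\subset V$. Its equation $\delta$ is the resultant or the discriminant. Put
\[
U=V\setminus\Delta,\qquad F=\{v\in V\mid \delta(v)=1\}.
\]
The monodromy $t$ acts on the Milnor fiber $F$ as multiplication by $\exp(2\pi i/\deg\delta)$. Let $\Gamma$ be the space of continuous nowhere vanishing sections of $E$, and let $\tG$ be its universal cover.

\begin{atheorem}\label{thmC}
Suppose that $\kappa\ge1$. In both cases, $\sigma$ lifts to a homologically $\kappa$-connected map $F\to\tG$, and the monodromy acts trivially on $H_i(F,\Z)$ for $i<\kappa$.
\end{atheorem}

For polynomials in one variable, the homology of the Milnor fiber of the discriminant was computed by Frenkel \cite{Fre} and Callegaro \cite{Cal}. The rational cohomology of the Milnor fiber of the resultant was computed by Segal--Selby \cite{SS}. For general $X$, Aumonier \cite{Au1} compared $U$ with $\Gamma$ with constant coefficients, and we use his theorem. Its proof relies on Alexander duality, which does not apply to local systems with monodromy around $\Delta$.

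Our method is to push such a local system forward to $V$, and then restrict it to the linear space of all $v$ for which $\sigma(v)$ vanishes at $\kappa$ chosen points. Near a typical point of that space, $U$ splits off a circle on which the local system has no cohomology. So the restriction has small support, and perversity forces its low degree stalk cohomology to vanish. Libgober \cite{Lib} and Cohen--Dimca--Orlik \cite{CDO} use local vanishing along one hyperplane of an arrangement in a similar way; see also Dimca--Saito \cite{DS}. The passage from nilpotent monodromy to homotopy groups is Segal's strategy, and the use of microfibrations over the Picard variety follows Aumonier \cite{Au2}.

For $n\ge2$, the range $\kappa$ is smaller than the known homological range. We do not know whether Theorems \ref{thmB} and \ref{thmC} hold in that larger range.

\section{Geometric preliminaries}

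This section collects the facts we need about perverse sheaves, the local structure of $\Delta$, and the space $\Gamma$.

\subsection{Conventions}

Write $Z(v)\subset X$ for the zero scheme of $\sigma(v)$ and $I_v$ for its ideal. A point $p\in Z(v)$ is \emph{simple} if $I_{v,p}=\fm_p$. In the resultant case this means that $dv_p$ is injective. In the discriminant case it means that the Hessian of $v$ at $p$ is nondegenerate.

When discussing $\Delta$, we assume that $d\ge1$ in the resultant case and $d\ge2$ in the discriminant case. The set $\{(v,p)\mid p\in Z(v)\}$ is then a vector bundle over $X$ of total dimension $\dim V-1$, and some $Z(v)$ has a simple point. Hence $\Delta$ is an irreducible hypersurface, and we take $\delta$ to be irreducible. Thus $F$ is connected and $\delta_*\colon H_1(U,\Z)\to H_1(\C^*,\Z)$ is an isomorphism. By homogeneity, the corresponding infinite cyclic cover of $U$ is $F\times\C$, and a generator of its deck group acts on homology as $t$.

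For a field $\bF$ and $\lambda\in\bF^*$, let $\cL_\lambda$ be the pullback under $\delta$ of the rank one local system on $\C^*$ with monodromy $\lambda$. We write $\iota$ for the inclusion of the complement of a hypersurface. Since $U$ is a cone,
\begin{equation}\label{cone}
H^i(U,\cL_\lambda)=(R^i\iota_*\cL_\lambda)_0 .
\end{equation}

\subsection{Perverse estimates}

We work with complexes of sheaves of $\bF$-vector spaces which are constructible for a complex analytic stratification, and with the middle perversity. The following facts are standard; see \cite[Chapter X]{KS} and \cite[Chapter 5]{Dim}.
\begin{enumerate}[(P1)]
\item If $\cL$ is a local system of finite rank on the complement of a hypersurface in a complex manifold $M$, then $R\iota_*\cL\in\pD^{\ge\dim M}$.
\item Restriction to the zero set of $c$ holomorphic functions takes $\pD^{\ge a}$ to $\pD^{\ge a-c}$.
\item If $K\in\pD^{\ge a}$ has support of dimension at most $e$, then $\cH^i(K)=0$ for $i<a-e$.
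\end{enumerate}

\begin{lemma}\label{restrict}
Let $M$ and $\cL$ be as in {\rm(P1)}, and let $\Lambda\subset M$ be a closed submanifold. If the support of $(R\iota_*\cL)|_\Lambda$ has codimension at least $c$ in $\Lambda$, then $(R^i\iota_*\cL)_v=0$ for all $v\in\Lambda$ and $i<c$.
\end{lemma}

\begin{proof}
The restriction lies in $\pD^{\ge\dim\Lambda}$ by (P1) and (P2). Now apply (P3).
\end{proof}

\subsection{Local structure}

For an isolated point $p$ of $Z(v)$, define
\[
T^1_p=E_p/\big(I_vE_p+dv(T_{X,p})\big)\qquad\text{or}\qquad T^1_p=L_p/I_vL_p
\]
in the resultant and discriminant cases respectively. Here subscripts denote stalks. This is the space of first order deformations of the map germ $v$ at $p$, up to contact equivalence.

Suppose that $v$ belongs to a holomorphic family of sections parametrized by a manifold $M$. We allow the bundle to vary holomorphically as well. Let $\Delta_M\subset M$ be the locus where $Z$ is nonempty; it will always be a hypersurface. Differentiating in local trivializations gives a map
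\[
T_vM\to\bigoplus_{p\in Z(v)}T^1_p .
\]

\begin{definition}
The family $M$ is \emph{versal at $v$} if $Z(v)$ is finite and this map is onto.
\end{definition}

\begin{lemma}\label{local}
Suppose that $M$ is versal at $v$, and let $\cL$ be a local system on $M\setminus\Delta_M$.
\begin{enumerate}[\rm(1)]
\item If $Z(v)$ has a simple point and $\cL$ has rank one, with monodromy $\lambda\ne1$ around meridians of $\Delta_M$, then $(R\iota_*\cL)_v=0$.
\item If all points of $Z(v)$ are simple, then $\Delta_M$ has normal crossings at $v$.
\item If a submanifold $M'\ni v$ is also versal at $v$, then near $v$ the formation of $R\iota_*\cL$ commutes with restriction to $M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the versality theorem for contact equivalence \cite[\S 8]{AGV}, the germ of the family at $p$ is induced from a miniversal deformation by a map $\varphi_p\colon(M,v)\to(T^1_p,0)$. Its derivative is the map above, so $\varphi=(\varphi_p)_p$ is a submersion. Let $\Delta_p\subset T^1_p$ be the locus where $Z$ is nonempty in the miniversal deformation. Since $X$ is compact, we have $\Delta_M=\bigcup_p\varphi_p^{-1}(\Delta_p)$ near $v$.

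At a simple point the miniversal deformation is $x\mapsto(x,b)$ or $x\mapsto\sum x_j^2+b$. So $T^1_p=\C$ and $\Delta_p=\{0\}$. Complete $\varphi$ to a system of coordinates on $M$. This proves (2). In case (1), it gives arbitrarily small neighborhoods of $v$ in which the complement of $\Delta_M$ is the product of a punctured disc with another space. The cohomology of $\cL$ on each punctured disc vanishes, so (1) follows from the Leray spectral sequence.

In case (3), complete $\varphi|_{M'}$ to coordinates on $M'$, extend the new coordinates to $M$, and add equations for $M'$. This identifies $(M,\Delta_M)$ near $v$ with the product of $(M',\Delta_{M'})$ and a polydisc.
\end{proof}

\begin{lemma}\label{pi1}
In the resultant case with $d\ge2$, the Milnor fiber $F$ is simply connected.
\end{lemma}

\begin{proof}
The noninjective linear maps $\C^n\to\C^{n+1}$ have codimension two. So the set of $v$ for which $Z(v)$ has a point that is not simple has codimension at least three in $V$. The same holds for the set of $v$ with three distinct zeros. At every other $v$ the family $V$ is versal, and $\Delta$ has normal crossings by Lemma \ref{local}(2).

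A general plane in $\bP(V)$ therefore meets $\bP(\Delta)$ in a nodal curve. The complement of a nodal plane curve has abelian fundamental group, by the theorem of Fulton and Deligne \cite{Del}. By Zariski's hyperplane section theorem, $\pi_1(U/\C^*)$ is abelian, so it equals $H_1(U/\C^*,\Z)=\Z/\deg\delta$. Since $F\to U/\C^*$ is a connected covering of degree $\deg\delta$, it is the universal covering.
\end{proof}

\subsection{The space of continuous sections}

The sphere bundle of $E$ is oriented and has fiber $S=S^{2n+1}$, while $X$ has real dimension $2n$. By obstruction theory, $\Gamma$ is connected and $\pi_1\Gamma=H^{2n}(X,\Z)=\Z$. If $B\subset X$ is a closed ball, a generator is given by a loop supported in $B$ whose associated map $(B\times[0,1],\partial)\to(S,*)$ has degree $\pm1$.

We use the following two cases of Aumonier's theorem.

\begin{theorem}[{Aumonier \cite[Theorem 1.1]{Au1}}]\label{aum}
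The map $\sigma\colon U\to\Gamma$ is an isomorphism on $H_i(-,\Z)$ for $i<d$ in the resultant case, and for $i<(d-1)/2$ in the discriminant case.
\end{theorem}

\begin{lemma}\label{deck}
The group $\pi_1\Gamma$ acts trivially on $H_*(\tG,\Z)$.
\end{lemma}

\begin{proof}
Trivialize $E$ near $B$. Let $\Gamma'\subset\Gamma$ consist of the sections of unit length which are constant on $B$, and let $Y$ be its preimage in $\tG$. Then $Y\to\tG$ is a weak equivalence, and taking the value on $B$ gives a fiber bundle $Y\to S$. Fix $e\in S$ and let $\Phi$ be the fiber over $e$.

For a line $\ell\in P=\R\bP^{2n+1}$, let $r_\ell$ be the reflection which negates $\ell$. The map $P\to S$, $\ell\mapsto r_\ell(e)$, collapses $\R\bP^{2n}$ to $e$ and is a homeomorphism elsewhere. Let $Y_P$ be the pullback of $Y$ to $P$.

We first show that $H_*(Y_P)\to H_*(Y)$ is onto. Let $Y_D$ be the pullback of $Y$ to the closed top cell of $P$. By excision, the maps
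\[
(Y_D,\Phi\times S^{2n})\to(Y_P,\Phi\times\R\bP^{2n})\to(Y,\Phi)
\]
are isomorphisms on relative homology. A class $y\in H_*(Y)$ determines a class of the first pair. Its boundary projects to zero in $H_*(\Phi)$, so it has the form $a\times[S^{2n}]$. This dies in $\Phi\times\R\bP^{2n}$, because $H_{2n}(\R\bP^{2n},\Z)=0$. Hence $y$ lifts to $Y_P$ up to a class coming from $\Phi$. Such classes lift as well.

Now fix a map $\omega\colon(B\times[0,1],\partial)\to(S,e)$ of degree one. Given a section with constant value $r_\ell(e)$ on $B$, replace it on $B$ by $r_\ell\circ\omega(-,u)$, for $u\in[0,1]$. This is a loop which generates $\pi_1\Gamma$ and depends continuously on the section and on $\ell$. These loops lift to a homotopy from $Y_P\to\tG$ to its composite with a generator of the deck group. So the deck group fixes the image of $H_*(Y_P)$, which is all of $H_*(\tG)$.
\end{proof}

\section{Vanishing of twisted cohomology}

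We now prove that $H^i(U,\cL_\lambda)$ vanishes in low degrees when $\lambda\ne1$. We treat arbitrary $X$ first, and then sharpen the range for curves.

\subsection{Sections with large zero scheme}

Assume that $\kappa\ge1$. Fix distinct points $x_1,\dots,x_\kappa\in X$, and put
\[
\Lambda=\{v\in V\mid x_1,\dots,x_\kappa\in Z(v)\}.
\]
This is a linear subspace of $V$. We will use the inequalities $5\kappa\le d+1$ and $3n\kappa\le d+1$.

\begin{definition}
For $p\in Z(v)$, let $\theta_p(v)$ be the least positive integer $\theta$ such that $\ord_\gamma I_v\le\theta\ord_\gamma\fm_p$ for every nonconstant analytic arc $\gamma\colon(\C,0)\to(X,p)$. If there is no such integer, put $\theta_p(v)=\infty$. Let $\theta(v)=\sum_{p\in Z(v)}\theta_p(v)$.
\end{definition}

\begin{lemma}\label{small}
If $\theta(v)<3\kappa$, then $V$ is versal at $v$.
\end{lemma}

\begin{proof}
The set $Z(v)$ is finite. By the valuative criterion \cite[Th\'eor\`eme 2.1]{LT}, the ideal $\fm_p^{\theta_p(v)}$ lies in the integral closure of $I_{v,p}$. The Brian\c{c}on--Skoda theorem \cite{BS} states that $\overline{I^n}\subset I$ for every ideal $I$ of $\cO_{X,p}$. Thus $\fm_p^{n\theta_p(v)}\subset I_{v,p}$, and this power of $\fm_p$ annihilates $T^1_p$. Since $n\theta(v)\le d+1$, jet ampleness shows that $V\to\bigoplus_pT^1_p$ is onto.
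\end{proof}

\begin{lemma}\label{large}
The set of $v\in\Lambda$ with $\theta(v)\ge3\kappa$ lies in a countable union of subvarieties of codimension at least $\kappa$ in $\Lambda$.
\end{lemma}

\begin{proof}
For such a $v$, choose distinct points $p_1,\dots,p_r\in Z(v)$ and integers $1\le m_i\le\theta_{p_i}(v)$ with $\sum m_i=3\kappa$. By the definition of $\theta_{p_i}$, there are nonconstant arcs $\gamma_i(\tau)$ at $p_i$ such that
\begin{equation}\label{arc}
\sigma(v)\circ\gamma_i\equiv0\pmod{\tau^{\nu_i}},\qquad\text{where } e_i=\ord_{\gamma_i}\fm_{p_i}\text{ and }\nu_i=(m_i-1)e_i+1 .
\end{equation}
Fix $r$, the $m_i$ and the $e_i$; there are countably many choices. Truncate the arcs at an order larger than every $m_ie_i$. The tuples $(v,\gamma_1,\dots,\gamma_r)$ which satisfy \eqref{arc}, with $v\in\Lambda$ and with arcs having distinct centers and multiplicities $e_i$, form a variety. By generic smoothness, it suffices to show that the derivative of its projection to $\Lambda$ has corank at least $\kappa$ at every point.

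Let $(h,\dot\gamma_1,\dots,\dot\gamma_r)$ be a tangent vector. Choose coordinates and a trivialization of $L$ near $p_i$, and represent $\gamma_i$ by polynomials. In both cases \eqref{arc} includes the equation $v(\gamma_i)\equiv0$. Differentiating it gives
\[
h(\gamma_i)+dv(\gamma_i)\,\dot\gamma_i\equiv0\pmod{\tau^{\nu_i}}.
\]
In the resultant case, $dv(\gamma_i)$ is an $(n+1)\times n$ matrix over $\C[[\tau]]$. So it is annihilated by a row vector $\rho_i(\tau)$ with $\rho_i(0)\ne0$. In the discriminant case, $dv(\gamma_i)\equiv0$ by \eqref{arc}, and we put $\rho_i=1$. Either way, $h$ lies in the kernel of
\[
\Psi\colon\Lambda\to\bigoplus_i\C[\tau]/(\tau^{\nu_i}),\qquad h\mapsto\big(\rho_i\cdot h(\gamma_i)\big)_i .
\]

It remains to bound the rank of $\Psi$. Its $i$th component depends only on $h$ modulo $\fm_{p_i}^{m_i}$, since $m_ie_i\ge\nu_i$. Choose a coordinate $z_i$ centered at $p_i$ with $\ord_{\gamma_i}z_i=e_i$, and a constant vector $u_i$ with $\rho_i(0)u_i\ne0$. Let $0\le a<m_i$, and require $a\ge2$ if $p_i$ is one of the $x_j$. Since $\sum m_i+2\kappa\le d+1$, there is an $h\in V$ which
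\begin{itemize}
\item agrees with $z_i^au_i$ modulo $\fm_{p_i}^{m_i}$,
\item vanishes to order $m_l$ at $p_l$ for $l\ne i$, and
\item vanishes to order two at every $x_j$.
\end{itemize}
Then $h\in\Lambda$. The $i$th component of $\Psi(h)$ has order exactly $ae_i<\nu_i$, and the other components are zero. These images are linearly independent, and there are at least $3\kappa-2\kappa=\kappa$ of them.
\end{proof}

\subsection{Proof of vanishing}

\begin{proposition}\label{vanish}
For every field $\bF$ and every $\lambda\in\bF^*\setminus\{1\}$, we have $H^i(U,\cL_\lambda)=0$ for $i<\kappa$.
\end{proposition}

\begin{proof}
Let $v\in\Lambda$ be a point where $R\iota_*\cL_\lambda$ has nonzero stalk. By Lemmas \ref{local}(1) and \ref{small}, either $\theta(v)\ge3\kappa$, or none of the $x_j$ is a simple point of $Z(v)$.

Since $3\kappa\le d+1$, an element of $\Lambda$ can have arbitrary first derivatives at the $x_j$ in the resultant case, and arbitrary Hessians in the discriminant case. So the second alternative has codimension at least $\kappa$ in $\Lambda$. Lemma \ref{large} handles the first. The set of points with nonzero stalk is constructible, so it has codimension at least $\kappa$ in $\Lambda$. Now apply Lemma \ref{restrict} at $0\in\Lambda$, and use \eqref{cone}.
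\end{proof}

\subsection{A sharper range for curves}\label{curves}

In this subsection, $X$ is a curve of genus $g$, the line bundle $L$ has degree $k$, and we are in the resultant case. By Riemann--Roch we may take $d=k-2g$, and we assume that $d\ge1$. To avoid the loss in Lemma \ref{large}, we deform the bundle $E=L\oplus L$ as well as the section.

Let $(E_w)_{w\in W}$ be a holomorphic family of rank two bundles on $X$, over a small polydisc, with $E_0=E$. Since $H^1(X,E)=0$, the spaces $H^0(X,E_w)$ form a vector bundle $\cV\to W$ with central fiber $V$. The sections which have a zero form a hypersurface $\Delta_\cV$.

\begin{lemma}\label{basechange}
Let $\cL$ be a local system of finite rank on the complement of $\Delta_\cV$, defined near $0\in V$. The restriction map
\[
(R^i\iota_*\cL)_0\to\big(R^i\iota_*(\cL|_U)\big)_0
\]
is bijective for $i<d$ and injective for $i=d$.
\end{lemma}

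\begin{proof}
Let $\Sigma\subset V$ be the set of sections which vanish on some effective divisor of degree $d+1$. It is the image of a vector bundle of rank $\dim V-2(d+1)$ over $\Sym^{d+1}X$, so it has codimension at least $d+1$. By jet ampleness, $V$ is versal outside $\Sigma$.

By Lemma \ref{local}(3), the cone of $(R\iota_*\cL)|_V\to R\iota_*(\cL|_U)$ is supported on $\Sigma$. Both terms lie in $\pD^{\ge\dim V}$ by (P1) and (P2), so the cone lies in $\pD^{\ge\dim V-1}$. By (P3), it has no cohomology in degrees less than $d$.
\end{proof}

Bundles on a curve are unobstructed. So we can choose the family so that the Kodaira--Spencer map $T_wW\to H^1(X,\End E_w)$ is onto for all $w$. We call such a family \emph{complete}.

\begin{lemma}\label{complete}
For a complete family, $\cV$ is versal at every nonzero section.
\end{lemma}

\begin{proof}
Let $s\in H^0(X,E_w)$ be nonzero, with zero divisor $G$. Then $\bigoplus_pT^1_p$ is a quotient of $H^0(E_w|_G)$. Take $h\in H^0(E_w|_G)$ and choose local lifts $h_a$ on a Stein cover of $X$. The differences $h_a-h_b$ form a cocycle with values in $E_w(-G)$.

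Evaluation at $s$ is a surjection $\End E_w\to E_w(-G)$. It is onto on $H^1$, since $X$ is a curve. So after changing the lifts, we have $h_a-h_b=\phi_{ab}(s)$ for a cocycle $\phi_{ab}$ with values in $\End E_w$. The sections $s+\varepsilon h_a$ then glue to a section of the first order deformation of $E_w$ with transition functions $1+\varepsilon\phi_{ab}$. By completeness, this pair comes from a tangent vector to $\cV$. That vector maps to the class of $h$.
\end{proof}

\begin{proposition}\label{vanishcurve}
For every field $\bF$ and every $\lambda\in\bF^*\setminus\{1\}$, we have $H^i(U,\cL_\lambda)=0$ for $i<k-2g$.
\end{proposition}

\begin{proof}
Take a complete family, and a reduced equation for $\Delta_\cV$ near $0$. A general point of $\Delta$ is a section with a single zero, which is simple. There $V$ is versal, so $\Delta_\cV$ is smooth and transverse to $V$. Hence our equation restricts on $V$ to $\delta$ times a unit. It defines a rank one local system $\cL$ with monodromy $\lambda$ around meridians, which restricts to $\cL_\lambda$ near $0$.

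Choose $r=\lceil d/2\rceil$ distinct points of $X$, and let $\Lambda'\subset\cV$ be the set of sections vanishing at all of them. Since $2r\le d+1$, after shrinking $W$ this is a subbundle, and the sections which vanish doubly at all $r$ points have codimension $2r$ in it. Any other element of $\Lambda'$ is nonzero and has a simple zero. So $R\iota_*\cL$ has zero stalk there, by Lemmas \ref{complete} and \ref{local}(1).

Lemma \ref{restrict} now gives $(R^i\iota_*\cL)_0=0$ for $i<2r$. Since $2r\ge d$, the result follows from Lemma \ref{basechange} and \eqref{cone}.
\end{proof}

\section{Stable homology and homotopy}

It remains to convert these vanishing results into statements about $F$, and then about spaces of maps.

\subsection{Comparing $F$ and $\tG$}

\begin{proposition}\label{compare}
Let $1\le c\le d$. Suppose that $U\to\Gamma$ is homologically $c$-connected, and that $H^i(U,\cL_\lambda)=0$ for all $i<c$, all fields $\bF$, and all $\lambda\in\bF^*\setminus\{1\}$.
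\begin{enumerate}[\rm(1)]
\item The map $\sigma$ lifts to a homologically $c$-connected map $F\to\tG$, and $t$ acts trivially on $H_i(F,\Z)$ for $i<c$.
\item In the resultant case, $U\to\Gamma$ is $c$-connected.
\end{enumerate}
\end{proposition}

\begin{proof}
The surjection $H_1(U,\Z)\to\pi_1\Gamma$ is between infinite cyclic groups, so it is an isomorphism. Thus $\tG$ pulls back to the cover $F\times\C$ of $U$. This gives the lift, which commutes with $t$ on homology.

Let $i<c$. By the Wang sequence of $\delta\colon U\to\C^*$ with coefficients in $\cL_\lambda$, the only eigenvalue of $t$ on $H^i(F,\bF)$ is $1$, for every algebraically closed field $\bF$. Put $A=H_i(F,\Z)$, a finitely generated abelian group. Then $t-1$ is nilpotent on $A\otimes\Q$, and on $A/pA\subset H_i(F,\bF_p)$ for every prime $p$. Since $A_{\rm tors}/pA_{\rm tors}$ injects into $A/pA$, it is nilpotent on the finite group $A_{\rm tors}$. Hence it is nilpotent on $A$.

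Let $M_i=H_i(\tG,F;\Z)$ be the homology of the mapping cone, and let $i\le c$. The group $M_i$ is an extension of a subgroup of $H_{i-1}(F,\Z)$ by a quotient of $H_i(\tG,\Z)$. So $t-1$ is nilpotent on $M_i$, by Lemma \ref{deck}. On the other hand, the exact sequence
\[
M_i\xrightarrow{\,t-1\,}M_i\to H_i(\Gamma,U;\Z)=0
\]
shows that $t-1$ is onto. Therefore $M_i=0$. Together with Lemma \ref{deck}, this proves (1).

For $c=1$, statement (2) holds because $\pi_1\Gamma$ is abelian. For $c\ge2$, Lemma \ref{pi1} shows that $F$ is simply connected. So $\pi_1U\cong\pi_1\Gamma$, and the map of universal covers is $c$-connected by (1) and the relative Hurewicz theorem.
\end{proof}

If $\kappa\ge1$, then $d\geq 4$ and $\kappa\le(d+1)/5<(d-1)/2$. By Theorem \ref{aum} and Proposition \ref{vanish}, we may then apply Proposition \ref{compare} with $c=\kappa$. This proves Theorem \ref{thmC}.

\subsection{Varying the line bundle}

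From now on we are in the resultant case, and we write $U_L$ and $\Gamma_L$ to record the line bundle. Let $\Pic^\alpha$ be the variety of line bundles of class $\alpha$. We assume that it is nonempty and that its members have no higher cohomology.

Choose a Poincar\'e bundle. The spaces $U_L$ then form an open subset $\cU$ of a vector bundle over $\Pic^\alpha$, and the spaces $\Gamma_L$ form a fiber bundle $\cG\to\Pic^\alpha$. The inclusion of holomorphic maps into continuous maps factors as
\[
\Hol_\alpha(X,\bP^n)=\cU/\C^*\to\cG/\C^*\to\Map_\alpha(X,\bP^n).
\]

\begin{lemma}\label{model}
The map $\cG/\C^*\to\Map_\alpha(X,\bP^n)$ is a weak equivalence.
\end{lemma}

\begin{proof}
Its fiber over $f$ is the space of pairs consisting of $L\in\Pic^\alpha$ and a continuous isomorphism $f^*\cO(1)\cong L$, taken up to scalars. Orthogonal projection identifies the pullbacks of $\cO(1)$ under nearby maps, so the map is a fiber bundle.

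The fiber is a principal bundle over the torus $\Pic^\alpha$ with group $\Map(X,\C^*)/\C^*$. This group has contractible components, indexed by $H^1(X,\Z)$. The connecting map $\pi_1\Pic^\alpha\to H^1(X,\Z)$ is given by the mixed K\"unneth component of the Chern class of the Poincar\'e bundle, so it is an isomorphism. Hence the fiber is weakly contractible.
\end{proof}

Recall that a map is a \emph{Serre microfibration} if every homotopy of a disc, with a given initial lift, can be lifted for a short time. A Serre microfibration with $(c-1)$-connected fibers is $c$-connected. This is \cite[Proposition 2.6]{GRW}, which refines a lemma of Weiss.

\begin{proposition}\label{assemble}
If $U_L\to\Gamma_L$ is $c$-connected for all $L\in\Pic^\alpha$, then so is $\Hol_\alpha(X,\bP^n)\to\Map_\alpha(X,\bP^n)$.
\end{proposition}

\begin{proof}
Let $\cU'$ be the space of pairs consisting of $u\in\cU$ and a path which starts at $u$ and lies in a fiber of $\cG\to\Pic^\alpha$. It deformation retracts onto $\cU$.

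We claim that the endpoint map $\cU'\to\cG$ is a Serre microfibration. Take a homotopy of a disc in $\cG$, with an initial lift. Its projection to $\Pic^\alpha$ lifts to $\cU$ for a short time, since $\cU$ is open in a vector bundle. The relative homotopy lifting property of $\cG\to\Pic^\alpha$ then supplies the paths.

The fibers of $\cU'\to\cG$ are homotopy fibers of the maps $U_L\to\Gamma_L$. So $\cU\to\cG$ is $c$-connected. It is the pullback of $\cU/\C^*\to\cG/\C^*$ along a principal $\C^*$-bundle, so the latter map is $c$-connected too. Now apply Lemma \ref{model}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
If $\kappa\ge1$, each map $U_L\to\Gamma_L$ is $\kappa$-connected by Theorem \ref{aum} and Propositions \ref{vanish} and \ref{compare}(2). If $\kappa=0$, we only need $U_L$ to be nonempty, which holds because $L$ is globally generated. Proposition \ref{assemble} completes the proof.
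\end{proof}

\subsection{Segal's range}

We return to the setting of \S\ref{curves}, with $d=k-2g\ge1$. Theorem \ref{aum} stops one degree short of what Theorem \ref{thmA} requires. We recover that degree from Segal's homological theorem.

\begin{proposition}\label{lastdegree}
For every $L\in\Pic^k$, the map $U_L\to\Gamma_L$ is homologically $d$-connected.
\end{proposition}

\begin{proof}
The bundle $L\oplus L$ has even degree, so it is trivial as a real bundle and $\Gamma_L\simeq\Map(X,S^3)$. In particular, $U_L$ and $\Gamma_L$ have finitely generated homology groups. In view of Theorem \ref{aum}, it suffices to show that
\[
K_L=\ker\big(H^d(\Gamma_L,\bF)\to H^d(U_L,\bF)\big)
\]
is zero for every field $\bF$.

Let $\pi\colon\cU\to\Pic^k$ and $\pi'\colon\cG\to\Pic^k$ be the projections, and form the triangle $C\to R\pi'_*\bF\to R\pi_*\bF$. The hypercohomology of $C$ is $H^*(\cG,\cU;\bF)$. This vanishes in degrees at most $d$, by Segal's homological theorem, Lemma \ref{model}, and the Gysin sequence.

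By scaling, the stalk of $R^i\pi_*\bF$ at $L$ equals the stalk of $R^i\iota_*\bF$ at the zero section over $L$. Consider the maps
\[
H^i(\Gamma_L,\bF)\to(R^i\pi_*\bF)_L\to H^i(U_L,\bF).
\]
By Lemma \ref{basechange}, the second is bijective for $i<d$ and injective for $i=d$. By Theorem \ref{aum}, the composite is bijective for $i<d$. Therefore $\cH^i(C)=0$ for $i<d$, and $K=\cH^d(C)$ is a subsheaf of $R^d\pi'_*\bF$ with stalks $K_L$. It follows that
\[
H^0(\Pic^k,K)=H^d(\cG,\cU;\bF)=0 .
\]
So it is enough to prove that $K$ is a constant sheaf.

The monodromy of $R^d\pi'_*\bF$ is induced by multiplying sections of $L\oplus L$ by functions $X\to\C^*$. The scalar loop in $\mathrm{GL}_2(\C)$ is trivial in $\pi_1\mathrm{GL}_4^+(\R)=\Z/2$, and $\pi_2\mathrm{GL}_4^+(\R)=0$. So each such multiplication is homotopic to the identity through real bundle automorphisms. Hence $R^d\pi'_*\bF$ is constant.

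Since $K$ is a subsheaf with finite dimensional stalks, we have $K_L\subset K_{L'}$ for all $L'$ near $L$. Conversely, $K_L$ is the annihilator of finitely many cycles in $U_L$. These cycles move into $U_{L'}$ for $L'$ near $L$, because $\cU$ is open in a vector bundle. So $K_{L'}\subset K_L$. Thus $K$ is a locally constant subsheaf of a constant sheaf on a connected space, and it is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
For $k<2g$ there is nothing to prove. For $k=2g$ we only need a holomorphic map of degree $k$, which exists because line bundles of degree $2g$ are globally generated. For $k>2g$, Propositions \ref{vanishcurve} and \ref{lastdegree} allow us to apply Proposition \ref{compare}(2) with $c=k-2g$. The theorem then follows from Proposition \ref{assemble}.
\end{proof}

\begin{remark}\label{groups}
Let $k>2g$. The map $\Gamma_L\to\Map_k(X,\bP^1)$ is a principal bundle with group $\Map(X,\C^*)\simeq\C^*\times\Z^{2g}$. The scalar loop has infinite order in $\pi_1\Gamma_L=H_1(U_L,\Z)$, since $\deg\delta>0$. So $\pi_i\Map_k(X,\bP^1)\cong\pi_i\Map(X,S^3)$ for $i\ge2$. The suspension of $X$ is homotopy equivalent to a wedge of spheres, which gives the formula stated after Theorem \ref{thmA}.
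\end{remark}

\end{document}
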